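\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\noindent \bf Proof. }}
\newcommand{\eproof}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\def\sS{{\cal S}}

\begin{document}

\title{{\bf Deterministic Wake-up with a Global Clock\\ Is Harder than Selection}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiple access channel is said to be {\em woken up} when, for the first
time, exactly one of its stations transmits. If $k$ out of $n$ stations become
active together, the deterministic complexity of this task is
$\Theta(k\log(n/k))$, the size of an optimal {\em selective family}. If they
become active at arbitrary times and $k$ is unknown, the best protocols take
$O(k\log n\log\log k)$ time-slots, even with a global clock. It has been open
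whether the doubly logarithmic factor can be removed.

\noindent
We show that it cannot. For every deterministic protocol and every large enough
$x\le n^{1/34}$, there is a number $k$ between $x$ and $x^2$ for which the
protocol needs $\Omega(k\log n\log\log k/\log\log\log k)$ time-slots. The known
protocols are thus optimal up to a triply logarithmic factor. The proof extends
the parity argument of Clementi, Monti and Silvestri for selective families: we
show that an unselected set can be forced to contain a given random sample.
Almost tight lower bounds follow for conflict resolution, for multi-channel
wake-up, and for block synchronizers.
\end{abstract}

\section{Introduction}

\subsection{Multiple access channels}\label{sec:model}

A {\em multiple access channel} is a medium shared by $n$ stations, whose
labels form the set $[n]=\{1,\ldots,n\}$. Time is divided into {\em time-slots}
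(in short, slots), numbered $0,1,2,\ldots$ There is a {\em global clock}, that
is, all stations can read the number of the current slot. In each slot, an
active station either transmits or stays silent. The slot is {\em successful}
if exactly one station transmits. There is no {\em collision detection}: a slot
with several transmitters cannot be told from a slot with none.

In the {\em wake-up} problem, an adversary chooses a non empty set of stations
and an activation slot for each of them. The other stations stay silent. The
{\em wake-up time} is the number of slots from the first activation up to and
including the first successful slot. For a protocol $P$, we denote by $W_P(k)$
the worst-case wake-up time when at most $k$ stations are activated. The
stations know $n$, but they know neither $k$ nor the activation slots of the
others.

Before the first successful slot, no station learns anything from the channel.
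So, up to that slot, a deterministic protocol is just a function that tells
whether station $v$, if activated in slot $s$, transmits in slot $t\ge s$. We
put no restriction on this function. All logarithms are to base 2.

\subsection{Previous results}

\noindent {\bf Simultaneous activation.}
When all stations start in the same slot, a protocol amounts to a selective
family (see Section~\ref{sec:overview}). Families of size $O(k\log(n/k))$ exist
\cite{KG85,CMS01}. In their study of broadcast in multi-hop networks, Clementi,
Monti and Silvestri \cite{CMS01} proved the matching lower bound
$\frac{k}{24}\log\frac nk$ for $2\le k\le n/64$. Their paper does not consider
adversarial activation times.

\medskip
\noindent {\bf Arbitrary activation.}
The wake-up problem on a channel was introduced by G\c{a}sieniec, Pelc and
Peleg \cite{GPP01}. With a global clock, De Marco and Kowalski \cite{DK17}
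obtained the optimal time $\Theta(k\log(n/k)+1)$ when either $k$ or the first
activation slot is known. For the general case they obtained
$O(k\log n\log\log n)$. Czumaj and Davies \cite{CD18b} reached
$O(k\log n\log\log k)$ (they call the problem with a global clock
``broadcasting''). As far as we know, the bound of \cite{CMS01} has remained the
best lower bound. In particular, it was open whether one protocol can achieve
$O(k\log n)$ for all $k$. Without a global clock, {\em radio synchronizers}
\cite{CGK07} give time $O(k\log n\log k/\log\log k)$ \cite{CD18a}.

\medskip
\noindent {\bf Related problems.}
A doubly logarithmic factor appears in several neighbouring results. De Marco
and Kowalski \cite{DK15} solve {\em conflict resolution}, where every active
station must transmit alone, in $O(k\log n\log\log n)$ slots. Chlebus, De Marco
and Kowalski \cite{CDK16} wake up a network with $b$ channels in
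$O(\frac kb\log n\log(b\log n))$ slots when $b$ exceeds a suitable multiple of
$\log\log n$; their lower bound is $\Omega(\frac kb\log\frac nk)$. The same
factor occurs in the transmission matrices of De Marco \cite{DM10} and in the
{\em block synchronizers} of Czumaj and Davies \cite{CD18a}, both designed for
multi-hop broadcast. For randomized stations with a global clock, Cai
{\em et al} \cite{C26} recently obtained conflict resolution with latency
$k(\log\log k)^{1+o(1)}$.

\subsection{Our results}

We prove that no deterministic protocol achieves $O(k\log n)$ for all $k$. More
precisely (Theorem~\ref{thm:main}), for every protocol $P$ and every large
enough $x\le n^{1/34}$, there is a $k$ with $x\le k\le x^2$ such that
\[
W_P(k)=\Omega\left(k\log n\,\frac{\log\log k}{\log\log\log k}\right).
\]
Together with the upper bound of \cite{DK17}, this determines the price of
arbitrary activation times:
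\[
\min_P\ \max_{k\le n}\ \frac{W_P(k)}{k\log n}\ =\ (\log\log n)^{1-o(1)} .
\]
The protocol may depend on $x$, so a polynomial estimate of $k$ does not help.
On the other hand, the hard value of $k$ must depend on the protocol, since for
each fixed $k$ some protocol takes time $O(k\log n)$. The table compares the
bounds for protocols that do not know $k$.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c|}
\hline
 & Previous results & This paper\\
\hline\hline
Lower bound & $\Omega(k\log(n/k))$ \cite{CMS01} &
$\Omega\big(k\log n\,\frac{\log\log k}{\log\log\log k}\big)$\\
\hline
Upper bound & $O(k\log n\log\log k)$ \cite{CD18b} & \\
\hline
\end{tabular}
\end{center}

\noindent
A factor $\log\log\log k$ remains between the two bounds, and we do not close
it. We also derive lower bounds for conflict resolution, for multi-channel
wake-up and for block synchronizers.

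\subsection{Organization of the paper}

Section~\ref{sec:overview} introduces the set families we need and explains how
they fit together. Their properties are proved in Section~\ref{sec:comb}.
Section~\ref{sec:wake} contains the lower bound for wake-up and its
consequences. Section~\ref{sec:concl} lists some open questions. The proofs use
no external result.

\section{Techniques and combinatorial results: an overview}\label{sec:overview}

A set $F$ {\em selects} a set $Z$ if $|F\cap Z|=1$. A family of subsets of
$[n]$ is {\em $(n,k)$-selective} if every non empty set of at most $k$ labels is
selected by one of its members. When $F_t$ is the set of stations that would
transmit in slot $t$, a set selected by no $F_t$ is an instance with no
successful slot.

Our starting point is the idea behind the lower bound of \cite{CMS01}. Colour
each set of labels by the parities of its intersections with the $T$ members of
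the family. If two sets get the same colour, their symmetric difference meets
every member in an even number of labels, and so it is never selected. In
\cite{CMS01} such a pair is found by means of a theorem of Frankl and F\"uredi.
Each slot costs one bit of colour and each label offers about $\log n$ bits of
choice. This gives an unselected set of about $T/\log n$ labels.

We want to gain a large factor $q$, so we can afford a bit for only about $T/q$
of the slots. This turns out to be enough when all the other slots are either
very rarely used or very crowded.

\begin{defi}\label{def:pol}
A family $(G_t)_{t\in D}$ of $T=|D|$ subsets of a set $E$ is
{\em $(q,d)$-polarized} if $D$ can be partitioned into sets $U$, $L$ and $M$
such that
\begin{description}
\item[(a)] $|U|\le 4T/q$;
\item[(b)] every $v\in E$ belongs to at most $d$ of the sets $G_t$ with $t\in L$;
\item[(c)] $|G_t|\ge q^3d\,|E|/T$ for every $t\in M$.
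\end{description}
\end{defi}

\noindent
We shall take $d=(\log n)/q$. The parities on $L$ then need few bits, and a
random sample of $T/(q\log n)$ labels causes collisions in almost all slots of
$M$. There is an obstacle, however. The labels that cancel in a symmetric
difference may be exactly those that caused the collisions. We therefore
strengthen the parity argument: with high probability, the {\em whole} sample
is contained in a small set with the required even intersections
(Theorem~\ref{thm:even}). It follows that a polarized family leaves unselected
a set of $O(T/(q\log n))$ labels (Theorem~\ref{thm:unsel}).

It remains to find a polarized family inside an arbitrary protocol. To this
aim, we tie each label to one activation slot in advance.

\begin{defi}\label{def:timed}
A {\em timed family} of length $H$ and multiplicity $Q$ consists of a set $V$ of
$QH$ labels, a function $s:V\to\{0,\ldots,H-1\}$ that takes each value exactly
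$Q$ times, and sets $F_0,\ldots,F_{H-1}\subseteq V$ such that $v\in F_t$ implies
$s(v)\le t$. We say that $v$ {\em starts} in slot $s(v)$. If $v\in F_t$, then
$t-s(v)$ is the {\em age} of this transmission.
\end{defi}

\noindent
We show that every long enough timed family becomes polarized when it is
restricted to a suitable time interval and a suitable set of labels
(Theorem~\ref{thm:timed}). We make $q$ attempts, each of which only looks at
the transmissions whose age lies in a certain window. If an attempt fails, then
many slots outside $L$ are not crowded. We move them to $L$ and pass to a much
narrower window of ages, which restores Condition (b) for almost all labels. A
slot moves to $L$ only once, so some attempt succeeds. Each attempt divides the
logarithmic width of the window by $q^5$. Hence we need
$\log k\ge q^{\Theta(q)}$, and this is the origin of the factor
$\log\log k/\log\log\log k$.

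\medskip
\noindent {\bf Borrowed ideas.}
Besides the parity argument of \cite{CMS01}, the proof of
Theorem~\ref{thm:even} uses two known devices. One is the leave-one-out
symmetry behind the Good--Turing estimator \cite{G53}. The other is the
backward encoding of a random process that comes from Moser's work on the local
lemma \cite{M09}. The intuition that one slot serves only a few scales of
contention underlies the lower bounds for randomized radio protocols, see for
instance \cite{KM98}.

\section{Combinatorial results}\label{sec:comb}

\subsection{Even sets containing a random sample}

\begin{thm}\label{thm:even}
Let $E$ be a finite set and let $\sigma$ map $E$ into a vector space over
$GF(2)$. Let $m<r$ and $\ell$ be positive integers. Assume that the sums
$\sigma(v_1)+\cdots+\sigma(v_r)$, with $v_1,\ldots,v_r\in E$, take at most $S$
values. Let $A_1,\ldots,A_m$ be independent uniform elements of $E$. Then, with
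probability at least
\[
1-\frac{2r}{\sqrt\ell}-\frac{2^rS}{\ell^{(r-m)/2}}-\frac{m(r\ell+m)}{|E|},
\]
there is a set $Z\subseteq E$ that contains $A_1,\ldots,A_m$, has size at most
$2r$, and satisfies $\sum_{v\in Z}\sigma(v)=0$.
\end{thm}

\proof
Draw $r$ lists $X_1,\ldots,X_r$, each made of $\ell$ uniform elements of $E$.
All these draws are independent of each other and of the $A_j$. Define
\[
\sS_0=\{0\},\qquad
\sS_i=\{y+\sigma(X_i(a))\ |\ y\in\sS_{i-1},\ a\in[\ell]\}.
\]
We run a process that maintains a vector $y_i\in\sS_i$, starting from $y_0=0$.
At step $i$, call a position $a$ of a list $X$ {\em lonely} if there is no other
position $a'$ of $X$ such that
\[
y_{i-1}+\sigma(X(a))+\sigma(X(a'))\in\sS_{i-1}.
\]
Step $i$ picks an element $e_i$ by the following rule, and sets
$y_i=y_{i-1}+\sigma(e_i)$.
\begin{itemize}
\item {\em Padding step.} If $X_i$ has more than $\sqrt\ell$ lonely positions,
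choose one of them, $a$, uniformly at random and let $e_i=X_i(a)$.
\item {\em Absorbing step.} Otherwise, let $e_i$ be the first $A_j$ not used so
far.
\end{itemize}
If $y_i\notin\sS_i$, the process {\em breaks} and stops. This can only happen in
an absorbing step. The process {\em succeeds} and stops when it has completed
$m$ absorbing steps without breaking. If neither has happened after $r$ steps,
it {\em expires}.

\begin{quote}
{\bf Claim 1.} {\em The process breaks with probability at most $2r/\sqrt\ell$.}

\proof
Condition on everything examined in the first $i-1$ steps, and let $A_j$ be the
first unused element. Append $A_j$ to $X_i$. The resulting list $X^+$ consists
of $\ell+1$ independent uniform elements.

Suppose that the process breaks at step $i$. Then
$y_{i-1}+\sigma(A_j)\notin\sS_i$, which says that the last position of $X^+$ is
lonely. Any other lonely position of $X^+$ is also lonely in $X_i$. As the step
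is absorbing, $X^+$ has at most $\sqrt\ell+1$ lonely positions.

The positions of $X^+$ play symmetric roles. So the probability that at most
$\sqrt\ell+1$ of them are lonely, the last one included, is at most
$(\sqrt\ell+1)/(\ell+1)\le 2/\sqrt\ell$. We conclude by summing over $i\le r$.
\end{quote}

\begin{quote}
{\bf Claim 2.} {\em The process expires with probability at most
$2^rS\,\ell^{-(r-m)/2}$.}

\proof
Fix the lists and all the $A_j$, so that only the choices made in the padding
steps are random. A run that expires has more than $r-m$ padding steps. Hence
each such run has probability at most $\ell^{-(r-m)/2}$.

We show that such a run is determined by $y_r$ and by the set of its padding
steps. Suppose that $y_i$ is known. If step $i$ is the $j$-th absorbing step,
then $e_i=A_j$. If it is a padding step with chosen position $a$, then
$y_i+\sigma(X_i(a))=y_{i-1}\in\sS_{i-1}$. Since $a$ is lonely, no other position
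$a'$ satisfies $y_i+\sigma(X_i(a'))\in\sS_{i-1}$. So $a$ is determined. In both
cases we recover $y_{i-1}$, and we can go on. Thus at most $2^rS$ runs expire.
\end{quote}

\noindent
Except with probability at most $m(r\ell+m)/|E|$, the $A_j$ are distinct and
none of them occurs in a list. Assume that this holds and that the process
succeeds at step $i$. Since $y_i\in\sS_i$, there are entries $e'_1,\ldots,e'_i$
of $X_1,\ldots,X_i$ such that
\[
\sigma(e_1)+\cdots+\sigma(e_i)=\sigma(e'_1)+\cdots+\sigma(e'_i).
\]
Let $Z$ be the set of elements that occur an odd number of times in
$e_1,\ldots,e_i,e'_1,\ldots,e'_i$. Then $|Z|\le 2r$ and
$\sum_{v\in Z}\sigma(v)=0$. Each $A_j$ occurs exactly once, so it belongs
to~$Z$.
\eproof

\subsection{Polarized families}

\begin{thm}\label{thm:unsel}
There is a constant $q_0$ for which the following holds. Let $q\ge q_0$ and
$q\log n\le T\le n^{1/16}$, and put $d=(\log n)/q$. Let $(G_t)_{t\in D}$ be a
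$(q,d)$-polarized family of $T$ subsets of a set $E$ with $|E|\ge\sqrt n$. Let
$E'\subseteq E$ satisfy $|E'|\ge|E|/4$. Then there is a set $Z\subseteq E$ that
meets $E'$, is selected by no $G_t$, and satisfies
\[
|Z|\le 512\left\lceil\frac{T}{q\log n}\right\rceil .
\]
\end{thm}

\proof
The hypotheses imply $n\ge q^{16}$. We write $o(1)$ for quantities that tend to
0 as $q$ grows, uniformly in the other parameters. Let $U,L,M$ be as in
Definition~\ref{def:pol}, and set
\[
m=\left\lceil\frac{T}{q\log n}\right\rceil\le n^{1/16},\qquad r=128m,\qquad
\ell=\lceil n^{1/4}\rceil .
\]
Let $A^1$ and $A^2$ be two independent samples, each made of $m$ independent
uniform elements of $E$. We also regard them as sets.

\begin{quote}
{\bf Claim.} {\em With probability $1-o(1)$, there is a set $Z^1$ with
$A^1\subseteq Z^1\subseteq E$ and $|Z^1|\le 2r$, such that $|Z^1\cap G_t|$ is
even whenever $G_t\cap A^2=\emptyset$.}

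\proof
Let $D_0=\{t\in D\ |\ G_t\cap A^2=\emptyset\}$. By Condition (c), a given
$t\in M$ lies in $D_0$ with probability at most $\exp(-mq^3d/T)\le e^{-q}$. By
Markov's inequality, $|D_0\cap M|\le T/q$ with probability at least
$1-qe^{-q}$. Fix an $A^2$ with this property.

Let $\sigma(v)\in GF(2)^{D_0}$ have a 1 in coordinate $t$ iff $v\in G_t$. We
count the sums of $r$ such vectors. By Condition (a), at most $5T/q$
coordinates lie outside $L$. By Condition (b), a sum has at most $rd$ ones in
$L$. So the number of sums is at most
\[
S=2^{5T/q}\sum_{w\le rd}\binom Tw
\le 2^{5T/q}\,q^{rd}\Big(1+\frac1q\Big)^T
\le 2^{7T/q}\,q^{rd}\le n^{7m+r(\log q)/q}.
\]
It follows that $2^rS\le n^{(7+o(1))m}$, whereas
$\ell^{(r-m)/2}\ge n^{127m/8}$. Moreover,
\[
\frac{2r}{\sqrt\ell}\le 256\,n^{-1/16}\qquad\mbox{and}\qquad
\frac{m(r\ell+m)}{|E|}\le 258\,n^{-1/8}.
\]
All three error terms of Theorem~\ref{thm:even} are thus $o(1)$. Applying that
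theorem to $A^1$ proves the claim.
\end{quote}

\noindent
By symmetry, with probability $1-o(1)$ there is also a set $Z^2\supseteq A^2$
of size at most $2r$ such that $|Z^2\cap G_t|$ is even whenever
$G_t\cap A^1=\emptyset$. The two samples intersect with probability at most
$m^2/|E|=o(1)$, and $A^1$ meets $E'$ with probability at least $1/4$. Hence, for
large $q$, we can fix disjoint $A^1$ and $A^2$ such that $Z^1$ and $Z^2$ exist
and $A^1$ meets $E'$.

Let $Z=Z^1\cup Z^2$. Then $Z$ meets $E'$ and $|Z|\le 4r=512m$. Consider any
$t\in D$. If $G_t$ meets both samples, then $|Z\cap G_t|\ge2$. Otherwise we may
assume, by symmetry, that $G_t$ misses $A^2$. Then $|Z^1\cap G_t|$ is even. If
it is positive, again $|Z\cap G_t|\ge2$. If it is zero, then $G_t$ misses $A^1$
too, and $|Z\cap G_t|=|Z^2\cap G_t|$ is even. So $G_t$ does not select $Z$.
\eproof

\subsection{Timed families}

\begin{thm}\label{thm:timed}
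Let $q\ge34$ be an even integer, let $h\ge0$ be an integer, and let $d>0$.
Consider a timed family of length $H=q^{h+q^{5q}}$ and multiplicity $Q\ge1$.
Then there are an interval $D\subseteq\{0,\ldots,H-1\}$ of even length
$T\ge q^h$, and a set $E$ of labels starting in $D$, such that
\begin{description}
\item[i)] the family $(F_t\cap E)_{t\in D}$ is $(q,d)$-polarized;
\item[ii)] $|E|\ge 3Q/4$, and at least $|E|/4$ labels of $E$ start in the first
half of $D$.
\end{description}
\end{thm}

\proof
We begin by defining a random nested sequence of age windows. Put $g=q^5$ and
$w_i=g^{q-i}$ for $0\le i\le q-1$. Choose
\[
c_1,\ldots,c_{q-1}\in\{1,\ldots,g-1\}\qquad\mbox{and}\qquad
j_0,\ldots,j_{q-1}\in\{0,\ldots,q-1\}
\]
uniformly and independently. Define
\[
a_0=h,\qquad a_{i+1}=a_i+c_{i+1}w_{i+1},\qquad T_i=q^{a_i+w_i}.
\]
Then $a_0<a_1<\cdots<a_{q-1}$, $T_0=H$, and $T_{i+1}$ divides $T_i$. We cut
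$\{0,\ldots,H-1\}$ into consecutive intervals of length $T_i$, called
{\em $i$-blocks}. For a label $v$, let
\[
R_i(v)=\{t\ |\ v\in F_t,\ t-s(v)\ge q^{a_i},\ t\mbox{ lies in the $i$-block of }s(v)\}.
\]
Notice that $R_{i+1}(v)\subseteq R_i(v)$, and that the ages of the transmissions
in $R_{i+1}(v)$ lie in $[q^{a_{i+1}},q^{a_{i+1}+w_{i+1}})$. We thus have the
following property.

\begin{quote}
$(*)$\quad For fixed $a_i$, the $g-1$ possible values of $c_{i+1}$ give pairwise
disjoint subsets $R_{i+1}(v)$ of $R_i(v)$.
\end{quote}

\noindent
Write the slots in base $q$, and call {\em digit $a$} the coefficient of $q^a$.
Let $V_i$ be the set of labels $v$ such that, for every $l\le i$, digit $a_l$ of
$s(v)$ equals $j_l$. Put $Q_i=Q/q^{i+1}$. The positions $a_0,\ldots,a_i$ are
distinct and at most $a_i+w_i-2$, and $q$ is even. Therefore exactly $Q_iT_i/2$
labels of $V_i$ start in each half of each $i$-block. In particular,
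$|V_i|=Q_iH$.

We now define sets of labels $E_i\subseteq V_i$ and sets of slots $K_i$ and
$L_i$, for $0\le i\le q-1$. We start from $E_0=V_0$ and $L_0=\emptyset$, and we
let
\begin{align*}
K_i&=\{t\in\{0,\ldots,H-1\}\setminus L_i\ |\ t\in R_i(v)
\mbox{ for fewer than }q^3dQ_i\mbox{ labels }v\in E_i\},\\
L_{i+1}&=L_i\cup K_i,\\
E_{i+1}&=\{v\in E_i\cap V_{i+1}\ |\ |R_{i+1}(v)\cap L_{i+1}|\le d\}.
\end{align*}
By construction, the sets $K_i$ are pairwise disjoint, and
\begin{equation}\label{eq:inv}
|R_i(v)\cap L_i|\le d\qquad\mbox{for every }v\in E_i.
\end{equation}
Let $\lambda_i=|V_i\setminus E_i|/|V_i|$ be the fraction of labels that have
been discarded.

\begin{quote}
{\bf Claim 1.} {\em For every $i\le q-1$, the expectation of $\lambda_i$ is at
most $1/16$.}

\proof
Let $i\le q-2$, and condition on $c_1,\ldots,c_i$ and $j_0,\ldots,j_i$. This
fixes $V_i$, $E_i$, $L_{i+1}$ and the sets $R_i(v)$. From Ineq.~\ref{eq:inv} and
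the definition of $K_i$, we get
\[
\sum_{v\in E_i}|R_i(v)\cap L_{i+1}|\ \le\ d|V_i|+q^3dQ_iH\ \le\ 2q^3d\,|V_i| .
\]
By $(*)$ and Markov's inequality, for each $v\in E_i$,
\[
\Pr\big[\,|R_{i+1}(v)\cap L_{i+1}|>d\,\big]\le
\frac{|R_i(v)\cap L_{i+1}|}{(g-1)d}.
\]
This event depends only on $c_{i+1}$. For $v\in V_i$, the event $v\in V_{i+1}$
depends only on $j_{i+1}$ and has probability $1/q$. Since
$|V_{i+1}|=|V_i|/q$, the conditional expectation of $\lambda_{i+1}$ is at most
$\lambda_i+2q^3/(g-1)$. The claim follows, because $\lambda_0=0$ and
$2q^4/(q^5-1)\le1/16$.
\end{quote}

\begin{quote}
{\bf Claim 2.} {\em For some outcome of the random choices, there are an index
$i$ and an $i$-block $D$ such that $|K_i\cap D|\le 2T_i/q$ and at most
$Q_iT_i/4$ labels of $V_i\setminus E_i$ start in $D$.}

\proof
Choose $i$ uniformly in $\{0,\ldots,q-1\}$, and then choose $D$ uniformly among
the $i$-blocks. Since $\sum_i|K_i|\le H$, the expectation of $|K_i\cap D|/T_i$
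is at most $1/q$. So the first condition fails with probability at most $1/2$.
In each $i$-block, exactly $Q_iT_i$ labels of $V_i$ start. By Claim~1 and
Markov's inequality, the second condition fails with probability at most $1/4$.
\end{quote}

\noindent
Fix the outcome, the index $i$ and the block $D$ given by Claim~2. Let $T=T_i$,
and let $E$ be the set of labels of $E_i$ that start in $D$. Then
\[
\tfrac34\,Q_iT\le|E|\le Q_iT ,
\]
and at least $Q_iT/2-Q_iT/4\ge|E|/4$ labels of $E$ start in the first half of
$D$. Since $a_i\ge h+i$, we have $T\ge q^{h+i+1}$, and hence $Q_iT\ge Q$. This
proves ii).

As for i), let $Y$ be the set of slots of $D$ whose digit $a_i$ is $j_i$ or
$(j_i+1)\bmod q$. Then $|Y|=2T/q$. Define
\[
U=Y\cup(K_i\cap D),\qquad L=(L_i\cap D)\setminus U,\qquad
M=D\setminus(U\cup L).
\]
Condition (a) holds by Claim~2.

For Condition (b), let $v\in E$. Digit $a_i$ of $s(v)$ is $j_i$, so all the
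transmissions of $v$ in $D$ of age less than $q^{a_i}$ take place in $Y$. Thus
its transmissions in $L$ belong to $R_i(v)\cap L_i$. By Ineq.~\ref{eq:inv},
there are at most $d$ of them.

For Condition (c), let $t\in M$. Then $t\notin L_i\cup K_i$, so $t\in R_i(v)$
for at least $q^3dQ_i$ labels $v\in E_i$. All these labels start in $D$.
Therefore $|F_t\cap E|\ge q^3dQ_i\ge q^3d|E|/T$.
\eproof

\section{Wake-up with a global clock}\label{sec:wake}

\subsection{The lower bound}

\begin{thm}\label{thm:main}
There are constants $c>0$ and $x_0$ for which the following holds. Let $n$ and
$x$ be integers with $x_0\le x\le n^{1/34}$. Let $P$ be any deterministic
wake-up protocol for $n$ stations with a global clock. Then there is an integer
$k$ with $x\le k\le x^2$ such that
\[
W_P(k)\ \ge\ c\,k\log n\,\frac{\log\log k}{\log\log\log k}.
\]
\end{thm}

\proof
Let $q$ be the largest even integer such that $6q\log q\le\log\log x$. Then
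\begin{equation}\label{eq:q}
x\ge 2^{q^{6q}}\qquad\mbox{and}\qquad
q=\Theta\left(\frac{\log\log x}{\log\log\log x}\right).
\end{equation}
By taking $x_0$ large, we may assume that $q$ and $n$ exceed any given
constant. Let $h$ be the least integer such that $q^h\ge xq\log n$, and put
$H=q^{h+q^{5q}}$. Then
\begin{equation}\label{eq:H}
H\ \le\ x\,q^{2+q^{5q}}\log n\ \le\ \frac{x^2\log n}{1024}\ \le\ n^{1/16},
\end{equation}
where the last step uses $x^2\le n^{1/17}$.

Put $Q=\lfloor n/H\rfloor$. Take $QH$ of the stations and assign exactly $Q$ of
them to each of the slots $0,\ldots,H-1$. Denote by $s(v)$ the slot assigned to
$v$. Let $F_t$ be the set of those $v$ that, according to $P$, transmit in slot
$t$ if they were activated in slot $s(v)\le t$ and no successful slot has
occurred. This defines a timed family of length $H$ and multiplicity $Q$.

We apply Theorem~\ref{thm:timed} with $d=(\log n)/q$, and we obtain an interval
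$D$ of length $T$ and a set $E$. They satisfy
\[
xq\log n\le T\le H\le n^{1/16}\qquad\mbox{and}\qquad |E|\ge 3Q/4\ge\sqrt n .
\]
Let $E'$ be the set of labels of $E$ that start in the first half of $D$, and
let
\[
k=512\left\lceil\frac{T}{q\log n}\right\rceil .
\]
Using Ineq.~\ref{eq:H}, we get $x\le k\le 1024\,T/(q\log n)\le x^2$. By
Theorem~\ref{thm:unsel}, there is a set $Z\subseteq E$ of at most $k$ stations
that meets $E'$ and satisfies $|Z\cap F_t|\ne1$ for all $t\in D$.

The adversary activates exactly the stations $v\in Z$, each in its slot $s(v)$.
No station is active before $D$. By induction on $t\in D$, the set of
transmitters in slot $t$ is $Z\cap F_t$, and the slot is not successful. The
first activation takes place in the first half of $D$. Hence
\[
W_P(k)\ >\ \frac T2\ \ge\ \frac{q\,k\log n}{2048}.
\]
Since $x\le k\le x^2$, the theorem follows from Eq.~\ref{eq:q}.
\eproof

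\noindent
The bound also holds if exactly $k$ stations must be activated, since the
missing ones can be activated after the end of $D$.

\subsection{Consequences}

\noindent {\bf Conflict resolution.}
Here every active station must transmit alone, and stations may react to
successful slots, for instance by switching off. The station activated first
has to wait at least until the first successful slot. So
Theorem~\ref{thm:main}, with $x=\lfloor n^{1/34}\rfloor$, gives the following.

\begin{cor}
For every deterministic conflict resolution protocol with a global clock and
without collision detection, there is a $k=n^{\Theta(1)}$ and an instance with
$k$ stations in which some station waits
$\Omega(k\log n\log\log n/\log\log\log n)$ slots.
\end{cor}

\noindent
Thus the bound $O(k\log n\log\log n)$ of \cite{DK15}, as a guarantee for all
$k$, is optimal up to a factor $O(\log\log\log n)$.

\medskip
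\noindent {\bf Several channels.}
In the model of \cite{CDK16}, a station may transmit on any subset of $b$
channels. A slot is successful if some channel has exactly one transmitter.

\begin{cor}
Let $c$, $n$ and $x$ be as in Theorem~\ref{thm:main}. For every deterministic
protocol $P$ on $b$ channels, there is a $k$ with $x\le k\le x^2$ such that
\[
W_P(k)\ \ge\ c\,\frac kb\log n\,\frac{\log\log k}{\log\log\log k}-1 .
\]
\end{cor}

\proof
Simulate each slot of $P$ by a frame of $b$ slots of a single channel, one slot
per channel. A newly activated station waits for the next frame. The resulting
protocol has wake-up time at most $b(W_P(k)+1)$, and Theorem~\ref{thm:main}
applies to it.
\eproof

\noindent {\bf Block synchronizers.}
An $(n,\Delta,\rho,B)$-{\em block synchronizer} \cite{CD18a} gives each station
a fixed transmission sequence. The station starts its sequence at the first
multiple of $B$ that is not before its activation. The requirement is that any
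$k\le\Delta$ stations produce a successful slot within $B\lceil k/\rho\rceil$
slots of the earliest start. For $\rho=1$, Czumaj and Davies obtain
$B=O(\log n\log\log\Delta)$. This is almost the best possible.

\begin{cor}
If $\Delta\le n$ is large enough, every $(n,\Delta,1,B)$-block synchronizer has
$B=\Omega(\log n\log\log\Delta/\log\log\log\Delta)$.
\end{cor}

\proof
The synchronizer is a protocol $P$ with $W_P(k)\le 2Bk$ for all $k\le\Delta$.
Apply Theorem~\ref{thm:main} with $x=\lfloor\Delta^{1/34}\rfloor$.
\eproof

\section{Conclusions and open problems}\label{sec:concl}

We have shown that a global clock does not reduce deterministic wake-up to
selection. When neither the number of stations nor the first activation slot is
known, the optimal time exceeds $k\log n$ by a factor
$(\log\log k)^{1-o(1)}$ for some values of $k$. Three questions remain.

The first is the exact order of this factor. We lose $\log\log\log k$ because
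each attempt in Theorem~\ref{thm:timed} narrows the window by a power of $q$.
Narrowing it by a constant would remove the loss. However, our analysis would
then allow a constant fraction of the labels to be discarded at each attempt.

The second concerns large $k$. Our instances have $k\le n^{1/17}$. We have not
optimized this exponent, but the method needs $n/k$ to be a power of $n$. It
would be interesting to know the overhead over $k\log(n/k)$ when
$k=n^{1-o(1)}$.

The third concerns multi-hop networks. Our bound does not apply to broadcast
from a single source. There, a node is activated by a message, which can carry
information on the past execution, and the adversary controls the activation
times only through the topology. We do not know whether polarized families
yield lower bounds in that setting.

\end{document}
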